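\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\usepackage[margin=2.6cm]{geometry}
\titleformat{\section}{\normalfont\scshape\centering}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{1em}{}[]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bb}{\overline{\beta}}
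\newcommand{\DHm}{\operatorname{DH}}
\newcommand{\Eul}{\operatorname{Eul}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{\normalsize\bfseries UNIQUENESS AND DUALITY IN NORM-SQUARE LOCALIZATION\\
FOR HAMILTONIAN $LG$-SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the terms of the norm-square localization formula for a proper Hamiltonian $LG$-space by homogeneity and a support condition. This gives a closed formula for them, valid for every equivariant cohomology class and at singular critical sets. We then prove a converse to localization: the term attached to a critical set detects exactly the equivariant cohomology of that set. For semisimple $G$ the sum converges in tempered distributions, and we find the optimal exponent in the asymptotics of Witten's integral. The proofs combine a decomposition theorem for splines with the Morse theory of the moment map.
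\end{abstract}

\section{Introduction}
The norm-square of the moment map of a compact Hamiltonian $G$-space governs both its equivariant cohomology and its equivariant integrals. For cohomology this is Kirwan's theorem \cite{Kirwan}, modelled on the work of Atiyah and Bott \cite{AB}. For integrals it is Witten's non-abelian localization \cite{Witten}. In the form given to it by Paradan \cite{Paradan}, Woodward \cite{Woodward} and Harada--Karshon \cite{HK}, it writes a twisted Duistermaat--Heckman (DH) distribution as a sum over the components of the critical set. The regularity hypothesis in \cite{HK} has since been verified for these critical sets by Zimhony \cite{Zimhony}.

Both theories extend to a Hamiltonian $LG$-space with proper moment map $\Psi:\cM\to L\g^*$. Bott, Tolman and Weitsman \cite{BTW} proved Kirwan surjectivity. Loizides \cite{L} proved the localization formula for the DH distributions $\fm^\alpha$ on $\ft$, the Lie algebra of a maximal torus $T$. In his theorem $\alpha$ is a class on the associated compact quasi-Hamiltonian space $M$, the sum is locally finite, and the terms are computed after the centre of the norm-square has been moved to a generic point. Analogues in $K$-theory are proved in \cite{LS,L2}.

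In this paper $\alpha$ is any class in $H_T(\cM)$ and the centre is any point $\gamma\in\ft$. Put
\[
\bb=\beta-\gamma,\qquad Z_\beta=\cM^{\bb}\cap\Psi^{-1}(\beta),\qquad
\cB_\gamma=\{\beta\in\ft\mid Z_\beta\neq\emptyset\}.
\]
For $\gamma=0$ the sets $G\cdot Z_\beta$ make up the critical set of $\|\Psi\|^2$. We make no smoothness assumption on them. We show that there is \emph{exactly one} decomposition
\begin{equation}\label{eq:sum}
\fm^\alpha=\sum_{\beta}\fm^\alpha_\beta
\end{equation}
over a discrete set of points in which $\fm^\alpha_\beta$ is a finite sum of distributions homogeneous about $\beta$ and is supported in the half-space $(\xi-\beta)\cdot\bb\ge0$. Its terms are
\begin{equation}\label{eq:closed}
\fm^\alpha_\beta=\Theta_p\star p(\partial)\,c_\beta\fm^\alpha .
\end{equation}
Here $c_\beta$ denotes the tangent cone at $\beta$, $p$ is a product of linear factors depending on $\bb$, and $\Theta_p$ is the corresponding convolution of Heaviside distributions. The terms can also be computed in cross-sections (Theorem \ref{thm:main}). The series \eqref{eq:sum} converges absolutely in tempered distributions whenever its sum is tempered, which is always the case for semisimple $G$ (Theorem \ref{thm:conv}).

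Our main result is that \eqref{eq:sum} cannot be localized any further. For all $\gamma$, $\beta$ and $\alpha$,
\begin{equation}\label{eq:dual}
\fm^{\alpha\eta}_\beta=0\ \text{ for all }\eta\in H_G(\cM)
\quad\Longleftrightarrow\quad \alpha|_{Z_\beta}=0\ \text{ in }H_T(Z_\beta),
\end{equation}
and it is enough to test classes $\eta$ of degree at most $\dim M$ (Theorem \ref{thm:dual}). Thus $\cB_\gamma$ is the exact index set, and the central term determines the kernel of the Kirwan map even at a singular level. We deduce that the central part of Witten's integral is a non-degenerate pairing on $H_G(\Psi^{-1}(0))$, and that the exponent in the usual estimate for the remainder is optimal (Theorem \ref{thm:witten}).

By uniqueness, \eqref{eq:sum} contains the formula of \cite{L}. The cobordism argument given there would also produce a decomposition for our larger ring of classes. What we add is the characterization, formula \eqref{eq:closed}, the convergence, and \eqref{eq:dual}. The larger ring is needed for \eqref{eq:dual}; see Section \ref{sec:circle}. Our cross-section formula has the shape of the finite-dimensional ones in \cite{Paradan,Woodward}. Haase \cite{Haase} has a related uniqueness statement for conic decompositions of polytopes, and Boysal--Vergne \cite{BV} decompose Bernoulli series in a similar way. At a regular central value, \eqref{eq:dual} amounts to Kirwan surjectivity and Poincar\'e duality on the quotient; see \cite{JK,JMW}. At singular values, Jeffrey, Kiem, Kirwan and Woolf \cite{JKKW} study Witten's integral and pairings on the intersection cohomology and the partial desingularization of the quotient. We do not know of an earlier form of \eqref{eq:dual} at singular values, even in finite dimensions.

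Section 2 is about distributions on a vector space and contains the decomposition theorem. Section 3 recalls the abelianization and the cross-sections of $M$, and shows that this theorem applies to $\fm^\alpha$. The localization formula and its convergence are proved in Section 4, and the duality theorem in Section 5. Section 6 gives examples. Appendix A extends the theorem of \cite{BTW} to arbitrary levels.

\medskip
\noindent\textbf{Notation.} The group $G$ is compact and connected, and an invariant inner product identifies $\g$ with $\g^*$. We write $W$ for the Weyl group and $\Lambda\subset\ft$ for the integral lattice. Vectors in $\ft$ are regarded as linear polynomials, so $q\in\Pol(\ft)$ is both a class in $H_T(\mathrm{pt})$ and a differential operator $q(\partial)$. Lebesgue measure identifies distributions with generalized functions. Balls are open, and $\pr_\Delta$ is the orthogonal projection to an affine subspace $\Delta$. The infinitesimal stabilizer in $\ft$ of a point $x$ is $\ft_x$. Cohomology has real coefficients, and a class is a finite sum of homogeneous classes. On manifolds we use the Cartan model, with the signs of \cite{L}. If $K$ is compact and connected with maximal torus $T$, then for every $K$-space $S$,
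\begin{equation}\label{eq:LH}
H_K(S)\subset H_T(S)=H_K(S)\otimes_{H_K(\mathrm{pt})}\Pol(\ft).
\end{equation}

\section{Conical distributions and splines}

\subsection{Conical distributions.}
Let $E_\beta=(\xi-\beta)\cdot\partial$ be the Euler vector field centred at $\beta\in\ft$, and let $Q_k(t)=\prod_{j=-k}^k(t-j)$. We have
\begin{equation}\label{eq:comm}
E_\beta\partial_v=\partial_v(E_\beta-1),\qquad E_{\beta'}=E_\beta+\partial_{\beta-\beta'}.
\end{equation}

\begin{definition}
A distribution $u$ on $\ft$ is \emph{conical with vertex} $\beta$ if $Q_k(E_\beta)u=0$ for some $k$.
\end{definition}

The roots of $Q_k$ are simple. Hence $u$ is a finite sum of distributions $u_j$, homogeneous of degree $j$ about $\beta$, and each $u_j$ is obtained from $u$ by applying a polynomial in $E_\beta$. In particular $u$ is tempered \cite[Theorem 7.1.18]{Hor}. By \eqref{eq:comm}, derivatives of $u$ are again conical. We use four more elementary facts.
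\begin{enumerate}
\item[(C1)] If a conical distribution with vertex $\beta$ vanishes on an open set $U$, it vanishes on $\beta+\R_{>0}(U-\beta)$. Indeed each $u_j$ does.
\item[(C2)] If $Q_k(E_\beta)u=0$ near $\beta$, then a unique conical distribution $c_\beta u$ with vertex $\beta$ agrees with $u$ near $\beta$. It is obtained by extending each $u_j$ by dilations, and we call it the \emph{tangent cone}.
\item[(C3)] If $\partial_v^ku=0$ near a segment parallel to $v$, and $u$ vanishes near one endpoint, then $u$ vanishes near the whole segment.
\item[(C4)] Let $\pair{\Theta_a}{f}=\int_0^\infty f(ta)\,dt$. For $p=a_1\cdots a_n$ with all $a_i\cdot\zeta>0$, put $\Theta_p=\Theta_{a_1}\star\cdots\star\Theta_{a_n}$ (and $\Theta_1=\delta_0$). Convolution with $\Theta_p$ is inverse to $p(\partial)$ on distributions supported in a half-space $\xi\cdot\zeta\ge\mathrm{const}$.
\end{enumerate}

\subsection{Splines.}
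An \emph{arrangement} is a finite set $\cW$ of affine subspaces of $\ft$ that contains $\ft$ and is closed under non-empty intersections. Let $\Delta_\xi$ be the smallest member containing $\xi$.

\begin{definition}
A distribution $u$ on an open set $O\subset\ft$ is a \emph{$\cW$-spline} if for each $\xi\in O$ there is $k$ such that, near $\xi$,
\[
Q_k(E_\xi)u=0\qquad\text{and}\qquad\partial_v^ku=0\ \text{ for all $v$ parallel to }\Delta_\xi .
\]
\end{definition}
By \eqref{eq:comm}, the operators $\partial_v$ and $E_\beta$ preserve $\cW$-splines, for all $v$ and $\beta$.

\begin{lemma}\label{lem:spline}
Let $u$ be a $\cW$-spline on $O$, and let $\beta\in O$. Let $B\subset O$ be a ball about $\beta$ such that every member of $\cW$ meeting $B$ contains $\beta$.
\begin{enumerate}
\item[(a)] The tangent cone $c_\beta u$ is a $\cW$-spline on $\ft$.
\item[(b)] If $u$ vanishes near $\beta$, then it vanishes on $B$.
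\item[(c)] For $\Delta\in\cW$, the map $\xi\mapsto c_\xi u$ is locally constant on $\{\xi\in O\mid\Delta_\xi=\Delta\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\xi\in B\setminus\{\beta\}$, the subspace $\Delta_\xi$ contains the line through $\beta$ and $\xi$. Together with (C3) this gives (b).

For (a), each homogeneous component $u_j$ of $c_\beta u$ is a $\cW$-spline near $\beta$. Given $\xi\ne\beta$, choose $\xi'\neq\beta$ close to $\beta$ on the ray from $\beta$ through $\xi$. Then $\xi\in\Delta_{\xi'}$, so $\Delta_\xi\subset\Delta_{\xi'}$. The dilation about $\beta$ taking $\xi'$ to $\xi$ multiplies $u_j$ by a scalar, so the conditions at $\xi'$ imply those at $\xi$.

For (c), let $\beta'\in\Delta_\beta$ be close to $\beta$ and put $v=\beta-\beta'$. By (C1), $\partial_v^kc_\beta u=0$ on $\ft$. For fixed $j$, the operator $E_{\beta'}=E_\beta+\partial_v$ is triangular on the span of the $\partial_v^iu_j$, with distinct integer eigenvalues. Hence $c_\beta u$ is also conical with vertex $\beta'$. It agrees with $u$ near $\beta'$, so it equals $c_{\beta'}u$.
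\end{proof}

\subsection{The decomposition theorem.}
Fix $\gamma\in\ft$, and let
\[
\Pi_\beta=\{\xi\in\ft\mid(\xi-\beta)\cdot\bb\ge0\}.
\]
In particular $\Pi_\gamma=\ft$. Every point of $\Pi_\beta$ other than $\beta$ is strictly farther from $\gamma$ than $\beta$ is.

\begin{theorem}\label{thm:spline}
Let $u$ be a $\cW$-spline on a ball $O$ about $\gamma$. There is exactly one family $(u_\beta)_{\beta\in O}$ of distributions on $\ft$, all but finitely many zero, such that $u_\beta$ is conical with vertex $\beta$, $\supp u_\beta\subset\Pi_\beta$, and $u=\sum u_\beta$ on $O$.
\end{theorem}
\begin{proof}
In any such family, the terms $u_{\beta'}$ with $\beta'\neq\beta$ and $|\beta'-\gamma|\ge|\beta-\gamma|$ vanish near $\beta$. Therefore
\begin{equation}\label{eq:rec}
u_\beta=c_\beta\Big(u-\sum_{|\beta'-\gamma|<|\beta-\gamma|}u_{\beta'}\Big),
\end{equation}
and uniqueness follows by induction on $|\bb|$.

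For existence, let $w$ be a non-zero $\cW$-spline on $O$. Let $r$ be the distance from $\gamma$ to $\supp w$, and let $\beta\in\supp w$ be at distance $r$. Near $\beta$, the tangent cone $c_\beta w\ne0$ vanishes on the ball of radius $r$ about $\gamma$. By (C1) it is supported in $\Pi_\beta$. It is killed by a power of $\partial_v$ for each $v$ parallel to $\Delta_\beta$, so (C3) forces $v\cdot\bb=0$ for all such $v$. Thus $\beta$ belongs to the finite set $\{\pr_\Delta\gamma\mid\Delta\in\cW\}$.

Subtract from $w$ the cones $c_\beta w$ at all such points $\beta$. By Lemma \ref{lem:spline}(a) the result is a $\cW$-spline, and it vanishes near the closed ball of radius $r$. Start with $w=u$ and repeat. The number $r$ increases strictly and takes values in a finite set, so the process ends with $w=0$.
\end{proof}

By uniqueness, $u_\beta$ does not depend on $\cW$ or on the radius of $O$. It is linear in $u$, and $(q(\partial)u)_\beta=q(\partial)u_\beta$. The central term is $u_\gamma=c_\gamma u$.

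\begin{proposition}\label{prop:closed}
Let $\beta\in O\setminus\{\gamma\}$, and let $p=a_1\cdots a_n$ with all $a_i\cdot\bb>0$. If $p(\partial)u$ is supported in finitely many hyperplanes orthogonal to $\bb$, then $u_\beta=\Theta_p\star p(\partial)c_\beta u$.
\end{proposition}
\begin{proof}
Put $w=p(\partial)u$. By induction using \eqref{eq:rec} and (C1), each non-zero $w_{\beta'}$ is supported in one of the given hyperplanes, namely the one through $\beta'$. Now $\beta$ is the point of $\beta+\bb^\perp$ nearest to $\gamma$. So the terms $w_{\beta'}$ with $|\beta'-\gamma|<|\beta-\gamma|$ are supported in other hyperplanes, and vanish near $\beta$. By \eqref{eq:rec}, $p(\partial)u_\beta=w_\beta=c_\beta w=p(\partial)c_\beta u$. Apply (C4).
\end{proof}

\section{Hamiltonian $LG$-spaces and their DH distributions}

\subsection{Twisted DH distributions.}
Let $S$ be an oriented $T$-manifold with a closed equivariant 2-form $\omega-\phi$, possibly degenerate. Let $\kappa=\sum\kappa_iq_i$ be a closed equivariant form, with $\kappa_i\in\Omega(S)$ and $q_i\in\Pol(\ft)$. Over any open subset of $\ft$ where $\phi$ is proper on $\supp\kappa$, define
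\[
\pair{\DHm(S,\kappa)}{f}=\sum_i\int_Se^\omega\kappa_i\,\phi^*\big(q_i(-\partial)f\big).
\]
Then $\DHm(S,q\kappa)=q(\partial)\DHm(S,\kappa)$. Also $\DHm(S,d_T\kappa')=0$ for every equivariant current $\kappa'$ on whose support $\phi$ is proper \cite[Theorem 2.1]{L}. For a closed equivariant form $\tau$ on whose support $\phi$ is proper, this has two consequences.
\begin{enumerate}
\item[(D1)] $\DHm(S,\tau\alpha)$ depends only on the class $\alpha\in H_T(S)$. Its germ at $\xi$ depends only on the restriction of $\alpha$ to an invariant neighbourhood of $\phi^{-1}(\xi)\cap\supp\tau$.
\item[(D2)] Let $\iota:F\to S$ be an invariant oriented submanifold of even codimension, closed as a subset, and let $b\in H_T(F)$. Then $\DHm(S,\tau\,\iota_*b)=\DHm(F,(\iota^*\tau)\,b)$.
\end{enumerate}

\begin{lemma}\label{lem:euler}
Let $\Omega_\xi=\omega-(\phi-\xi)$. If $\kappa$ is homogeneous and $n=\frac12(\dim S-\deg\kappa)$, then
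\[
\DHm(S,\Omega_\xi\kappa)=(n-\dim\ft-E_\xi)\DHm(S,\kappa).
\]
If $n\notin\Z$, then $\DHm(S,\kappa)=0$.
\end{lemma}
\begin{proof}
The last statement holds for degree reasons, so assume $n\in\Z$. Take $q_i$ homogeneous of degree $l_i$. We have $\Omega_\xi(-\partial)=\omega+(\phi-\xi)\cdot\partial$ and $q_i(-\partial)E_\xi=(E_\xi+l_i)q_i(-\partial)$. Hence the left side, paired with $f$, is
\[
\sum_i\int_S\frac{\omega^{n+l_i}}{(n+l_i)!}\,\kappa_i\,
\phi^*\big((n+l_i+E_\xi)q_i(-\partial)f\big)=\pair{\DHm(S,\kappa)}{(n+E_\xi)f}.
\]
The transpose of $E_\xi$ is $-E_\xi-\dim\ft$.
\end{proof}

The next lemma is standard; part (b) is a case of the Atiyah--Bott lemma \cite{AB}.

\begin{lemma}\label{lem:top}
\begin{enumerate}
\item[(a)] Let $C$ be a compact invariant subset of a $T$-manifold. There are an integer $k$ and an invariant neighbourhood $U$ of $C$ such that $\theta^k|_U=0$ for every class $\theta$ that vanishes on each orbit in $C$.
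\item[(b)] Let a subtorus $T_1$ with Lie algebra $\fh$ act trivially on a $T$-space $C$. If $a\in\ft$ is not orthogonal to $\fh$, then $a$ is not a zero divisor in $H_T(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), cover $C$ by $k$ tubular neighbourhoods of orbits in $C$. The class $\theta$ vanishes on each, so $\theta^k$ vanishes on their union. For (b), write $T=T_1\times T_2$, so that $H_T(C)=H_{T_2}(C)\otimes\Pol(\fh)$. The leading term of $a$ in the polynomial degree is $1\otimes a|_\fh\neq0$.
\end{proof}

\subsection{Abelianization.}
Let $\Psi:\cM\to L\g^*$ be a proper Hamiltonian $LG$-space. By \cite[Theorem 8.3]{AMM}, its quotient by the based loop group is a compact q-Hamiltonian $G$-space $\Phi:M\to G$, and $\cM$ is the pullback along $\Phi$ of the holonomy fibration $L\g^*\to G$. As in \cite{L}, we assume that $M$ is connected, oriented and even-dimensional. Parallel transport gives a $G$-equivariant map from $\cM$ to the space of continuous paths
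\[
\cP=\{(m,z)\mid m\in M,\ z:[0,1]\to G,\ z(0)=1,\ z(1)=\Phi(m)\}.
\]
It induces an isomorphism in equivariant cohomology \cite[Section 3]{BTW}, and we identify $H_T(\cM)$ with $H_T(\cP)$.

Let $B^\perp$ be a small ball about $0$ in $\ft^\perp\subset\g$, and let
\[
N=\{(m,\xi,y)\in M\times\ft\times B^\perp\mid\Phi(m)=\exp(\xi)\exp(y)\}.
\]
This is a $\Lambda$-covering of an open subset of $M$, so it is an oriented $T$-manifold. Denote the last two projections by $\phi$ and $\psi$. The map $(\phi,\psi):N\to\ft\times B^\perp$ is proper, and $X=\psi^{-1}(0)$ is identified with $\Psi^{-1}(\ft)\subset\cM$, with $\phi|_X=\Psi|_X$. There is a 2-form $\omega$ on $N$, invariant under $\Lambda$ and the normalizer of $T$, such that $\omega-\phi$ is $T$-equivariantly closed. On submanifolds contained in $X$ it agrees with the 2-form of $M$. This is the abelianization of \cite{Mein}; see \cite[Section 3.4]{L}.

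Let $\tau$ be the pullback by $\psi$ of a $T$-equivariant Thom form of $\ft^\perp$ supported in $B^\perp$. The map
\[
N\to\cP,\qquad(m,\xi,y)\mapsto\big(m,\ s\mapsto\exp(s\xi)\exp(sy)\big)
\]
is equivariant for the normalizer of $T$ and extends the natural map $X\to\cP$. We use it to pull classes back to $N$, and define
\[
\fm^\alpha=\DHm(N,\tau\alpha),\qquad\alpha\in H_T(\cM).
\]
This does not depend on the Thom form. For $\alpha\in H_G(M)$ it is the distribution studied in \cite{L}. For $\alpha\in H_G(\cM)$ it is $W$-anti-symmetric, since $w\in W$ multiplies the Thom class by its sign. The lattice acts on $\cP$ by $z(s)\mapsto\exp(s\lambda)z(s)$, compatibly with its action on $N$. Therefore
\begin{equation}\label{eq:transl}
\fm^\alpha(\,\cdot+\lambda)=\fm^{\lambda^*\alpha},\qquad\lambda\in\Lambda .
\end{equation}

\subsection{Cross-sections.}\label{sec:cross}
Let $\xi\in\ft$ and $g=\exp\xi$. Let $K$ be the identity component of the centralizer of $g$, and let $B$ be a small ball about $0$ in $\fk$. The \emph{cross-section} $Y=\Phi^{-1}(g\exp B)$ is a symplectic Hamiltonian $K$-manifold with proper moment map $\mu=\log(g^{-1}\Phi):Y\to B$; see \cite[Section 7]{AMM} and \cite[Section 3.3]{L}. We lift $Y$ to $N$ so that $\mu^{-1}(0)=\Psi^{-1}(\xi)$. Then $Y\cap X=\mu^{-1}(\ft)$, and $\phi=\xi+\mu$ on this set. On submanifolds contained in $Y\cap X$, the symplectic form agrees with $\omega$.

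Let $\tau_Y$ be the pullback, by the $\fk/\ft$-component of $\mu$, of a Thom form of $\fk/\ft$ with small support. Its restriction to a submanifold of $Y\cap X$ is, up to sign, the product of the positive roots of $K$. Near $g$, a Thom form for $T\subset G$ can be taken to be a product of Thom forms for $\fk/\ft$ and for the slice $g\exp B\subset G$ \cite[Section 4.4]{L}. The second factor pulls back to a Thom form for $Y\subset N$. So, with the induced orientation of $Y$ and the restrictions of $\omega$ and $\phi$, (D2) gives
\begin{equation}\label{eq:cross}
\fm^\alpha=\DHm(Y,\tau_Y\alpha)\quad\text{near }\xi .
\end{equation}

By the local normal form for $Y$ (see \cite{SL}), the compact sets $\Psi^{-1}(\xi)$ and $\Psi^{-1}(\xi)^\zeta$, $\zeta\in\ft$, are locally semialgebraic. Hence a class that vanishes on one of them vanishes on an invariant neighbourhood of it. Since the Thom forms may have arbitrarily small support, (D1) shows that \emph{the germ of $\fm^\alpha$ at $\xi$ depends only on $\alpha|_{\Psi^{-1}(\xi)}$}.

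\subsection{The spline property.}
Let $O\subset\ft$ be a ball. Only finitely many algebras $\fh=\ft_x$ occur in $M$. The $\fh$-component of $\phi$ is locally constant on $N^\fh$, and $\Psi^{-1}(\overline O)$ is compact. So there are only finitely many affine subspaces of $\ft$ of the form
\[
\Psi(x)+\ft_x^\perp,\qquad x\in\Psi^{-1}(O).
\]
Let $\cW_O$ be the arrangement generated by these and by the affine root hyperplanes that meet $O$. For $\xi\in O$, let $\fh_\xi\subset\ft$ be the subspace of vectors orthogonal to $\Delta_\xi$. By construction,
\begin{equation}\label{eq:hxi}
\ft_x\subset\fh_\xi\ \text{ for all }x\in\Psi^{-1}(\xi),\qquad
a\in\fh_\xi\ \text{ for all roots $a$ of }K,
\end{equation}
where $K$ is the group of the cross-section at $\xi$.

\begin{proposition}\label{prop:isspline}
For every $\alpha\in H_T(\cM)$, the distribution $\fm^\alpha$ is a $\cW_O$-spline on $O$.
\end{proposition}
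\begin{proof}
We may assume that $\alpha$ is homogeneous. Let $\xi\in O$, and let $v$ be parallel to $\Delta_\xi$. For $x\in\Psi^{-1}(\xi)$ we have $H_T(T\cdot x)=\Pol(\ft_x)$. The class of $\Omega_\xi$ restricts to $-(\phi(x)-\xi)|_{\ft_x}=0$, and $v$ restricts to $0$ by \eqref{eq:hxi}. By Lemma \ref{lem:top}(a), the classes $\Omega_\xi^k$ and $v^k$ vanish on a neighbourhood of $\Psi^{-1}(\xi)$ that does not depend on $v$. So $\partial_v^k\fm^\alpha$ and $\DHm(N,\Omega_\xi^k\tau\alpha)$ vanish near $\xi$. By Lemma \ref{lem:euler}, the latter distribution is obtained from $\fm^\alpha$ by applying $k$ operators $i-E_\xi$, with distinct integers $i$.
\end{proof}

\section{The localization formula}

\subsection{The terms of the formula.}
Choose a basis of $\ft_x^\perp\subset\ft$ for each stabilizer algebra $\ft_x$ that occurs in $M$. Let $A$ be the finite set of these vectors and their negatives. For $\zeta\in\ft$ put
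\[
p_\zeta=\prod_{a\in A,\ a\cdot\zeta>0}a^k ,
\]
where $k$ is chosen as follows. If $x\notin M^\zeta$, then some factor of $p_\zeta$ vanishes on $\ft_x$. The set $M\setminus M^\zeta$ retracts equivariantly onto a compact subset. By Lemma \ref{lem:top}(a), $p_\zeta=0$ in $H_T(M\setminus M^\zeta)$ for large $k$. There are only finitely many sets $M^\zeta$, so we fix one $k$ that works for all $\zeta$. Then $p_\zeta$ takes finitely many values, and $p_0=1$.

Let $S$ be $N$ or a cross-section $Y$, and let $\tau_S$ be $\tau$ or $\tau_Y$ accordingly. Orient the normal bundle $\nu$ of $\iota:S^\zeta\to S$ by an invariant complex structure, and orient $S^\zeta$ compatibly. The class $p_\zeta$ vanishes on $S\setminus S^\zeta$, so the Gysin sequence gives $p_\zeta=\iota_*b$ for some $b\in H_T(S^\zeta)$. Restricting, we get $b\Eul(\nu)=p_\zeta$. This determines $b$, by Lemma \ref{lem:top}(b), and we write $b=p_\zeta/\Eul(\nu)$. By (D2),
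\begin{equation}\label{eq:loc}
p_\zeta(\partial)\DHm(S,\tau_S\alpha)=\DHm\Big(S^\zeta,\ \tau_S\,\alpha\,\frac{p_\zeta}{\Eul(\nu)}\Big).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\alpha\in H_T(\cM)$ and $\gamma\in\ft$.
\begin{enumerate}
\item[(a)] There is exactly one family $(\fm^\alpha_\beta)_{\beta\in\ft}$, with finitely many non-zero terms for $\beta$ in any bounded set, such that $\fm_\beta^\alpha$ is conical with vertex $\beta$, is supported in $\Pi_\beta$, and $\fm^\alpha=\sum_\beta\fm^\alpha_\beta$.
\item[(b)] Let $p=p_{\bb}$, let $Y$ be the cross-section at $\beta$, and let $\nu$ be the normal bundle of $Y^{\bb}$ in $Y$. Then
\[
\fm^\alpha_\beta=\Theta_p\star p(\partial)c_\beta\fm^\alpha
=\Theta_p\star c_\beta\DHm\Big(Y^{\bb},\ \tau_Y\,\alpha\,\frac{p}{\Eul(\nu)}\Big).
\]
\item[(c)] The term $\fm_\beta^\alpha$ depends only on $\alpha|_{Z_\beta}\in H_T(Z_\beta)$. In particular it vanishes unless $\beta\in\cB_\gamma$.
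\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Proposition \ref{prop:isspline} and Theorem \ref{thm:spline}, applied on larger and larger balls about $\gamma$. The sum is locally finite because $\Pi_\beta$ is at distance $|\bb|$ from $\gamma$.

The function $\phi\cdot\bb$ is locally constant on $N^{\bb}$. So for $\beta\ne\gamma$, equation \eqref{eq:loc} with $S=N$ shows that on any ball $p(\partial)\fm^\alpha$ is supported in finitely many hyperplanes orthogonal to $\bb$. Proposition \ref{prop:closed} gives the first equality in (b). For $\beta=\gamma$ that equality reads $\fm^\alpha_\gamma=c_\gamma\fm^\alpha$, which we know. The second equality follows from \eqref{eq:cross} and from \eqref{eq:loc} with $S=Y$.

By (D1) and the end of Section \ref{sec:cross}, the last tangent cone in (b) depends only on the restriction of $\alpha$ to $Y^{\bb}\cap\Psi^{-1}(\beta)=Z_\beta$. This proves (c).
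\end{proof}

\begin{remark}
For $\alpha\in H_G(M)$ and generic $\gamma$, the terms computed in \cite[Section 4.6]{L} are finite sums of the following kind. Each summand is polynomial along an affine subspace $\Delta$ with $\beta=\pr_\Delta\gamma$. In the orthogonal directions it is a derivative of a convolution of distributions $\Theta_a$ with $a\cdot\bb>0$. By (a), these are our terms. If $\gamma$ is small, such a summand is also conical with vertex $\pr_\Delta0$ and is supported in the corresponding half-space for the centre $0$. So the grouped terms that \cite{L} attaches to the centre $0$ agree with ours as well.
\end{remark}

\subsection{Convergence.}
If $x\in Z_\beta$, then $\beta$ is the projection of $\gamma$ to $\Psi(x)+\ft_x^\perp$. So a ball $O$ contains at most $|\cW_O|$ points of $\cB_\gamma$. This bound is invariant under translation of $O$ by $\Lambda$. Hence the number of $\beta\in\cB_\gamma$ with $|\beta|\le R$ is $O(R^{\dim\ft})$.

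\begin{theorem}\label{thm:conv}
The series $\sum_\beta\fm^\alpha_\beta$ converges absolutely in tempered distributions if and only if $\fm^\alpha$ is tempered. This holds for all $\alpha\in H_T(M)$. If $G$ is semisimple, it holds for all $\alpha\in H_T(\cM)$.
\end{theorem}
\begin{proof}
Let $d$ bound the degree of $\alpha$, and fix a ball $O$ whose $\Lambda$-translates cover $\ft$. Let $V$ be the space of restrictions $\fm^\kappa|_O$, for $\kappa\in H_T(\cM)$ of degree at most $d$. Such a restriction depends only on the image of $\kappa$ in the cohomology of a fixed compact invariant submanifold with boundary of $N$. So $V$ is finite-dimensional. Choose a norm on $V$ of the form $\sum_i|\pair{u}{f_i}|$, with finitely many $f_i\in C_c^\infty(O)$. By \eqref{eq:transl}, $u_\lambda=\fm^\alpha(\,\cdot+\lambda)|_O$ lies in $V$. Using a partition of unity, we see that $\fm^\alpha$ is tempered if and only if $\|u_\lambda\|$ grows at most polynomially in $\lambda$.

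Suppose that it does. Write $\beta=\beta_0+\lambda$ with $\beta_0\in O$. By Theorem \ref{thm:main}(b),
\[
\fm^\alpha_\beta(\,\cdot+\lambda)=L(u_\lambda),\qquad
L(u)=\Theta_{p}\star p(\partial)c_{\beta_0}u,\quad p=p_{\bb}.
\]
The linear map $L$ sends $V$ into tempered distributions, because $L(\fm^\kappa|_O)$ is the $\beta_0$-term of $\fm^\kappa$ for the centre $\beta_0-\bb$. Only finitely many maps $L$ occur. Indeed, $p$ takes finitely many values, and by Lemma \ref{lem:spline}(c) the map $c_{\beta_0}$ is constant on each of the finitely many components of the sets $\{\xi\in O\mid\Delta_\xi=\Delta\}$. Put $\|f\|_m=\sup_{\xi,\,|I|\le m}(1+|\xi|)^m|\partial^If(\xi)|$. It follows that there are $C$ and $m$, independent of $\beta$, with
\[
|\pair{\fm_\beta^\alpha}{f}|\le C(1+|\beta|)^m\|f\|_m .
\]
The distribution $\fm^\alpha_\beta$ vanishes on the ball of radius $|\bb|$ about $\gamma$. For $|\bb|\ge1$ we may therefore multiply $f$ by a cut-off that vanishes on the ball of radius $|\bb|/2$ and whose derivatives are bounded independently of $\beta$. This gives $|\pair{\fm^\alpha_\beta}{f}|\le C_l(1+|\beta|)^{m-l}\|f\|_{m+l}$ for every $l$. For large $l$ these bounds are summable over $\cB_\gamma$. The converse implication is clear.

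If $\alpha\in H_T(M)$, then $u_\lambda$ is independent of $\lambda$. Finally let $G$ be semisimple. The $\lambda$ for which the loop $\exp(s\lambda)$ is contractible form a sublattice $\Lambda'$ of finite index. It acts trivially on $H(\cP)$, and hence on the spectral sequence of the Borel fibration over $BT$. So any product of $d+1$ operators $\lambda^*-1$, $\lambda\in\Lambda'$, kills all classes of degree at most $d$. Thus $u_\lambda$ is a polynomial function on each coset of $\Lambda'$.
\end{proof}

\section{Duality}

\subsection{Results from Morse theory.}
We use two known theorems.
\begin{enumerate}
\item[(M1)] (Kirwan \cite{Kirwan}; see \cite[Section 1.1]{BTW} for proper moment maps.) Let $S$ be a symplectic Hamiltonian $K$-manifold, and let $f$ be the norm-square of its moment map. Suppose that $\{f\le c'\}$ is compact, and let $c<c'$. A class in $H_K(S)$ that vanishes on the set of critical points of $f$ in $\{f\le c\}$ vanishes on $\{f\le c\}$.
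\item[(M2)] (Bott--Tolman--Weitsman \cite[Theorem 2]{BTW}.) For every proper Hamiltonian $LG$-space, the restriction $H_G(\cM)\to H_G(\Psi^{-1}(0))$ is onto.
\end{enumerate}
Statement (M1) follows, by induction over the critical values, from Kirwan's exact sequences and the injectivity of multiplication by the Euler classes of the negative normal bundles. The proof of (M2) establishes the same sequences for $\|\Psi\|^2$, on finite-dimensional approximations that exhaust $\cM$. It therefore also shows that a class in $H_G(\cM)$ vanishing on the critical set of $\|\Psi\|^2$ is zero. We use this last fact only in Corollary \ref{cor:dual}(c). The following consequence of (M2) is proved in Appendix A.

\begin{proposition}\label{prop:surj}
For every $\xi\in\ft$, the restriction $H_T(\cM)\to H_T(\Psi^{-1}(\xi))$ is onto.
\end{proposition}

\subsection{The central term.}
Call $\alpha\in H_T(\cM)$ \emph{null at} $\xi$ if $\fm^{\alpha\eta}$ vanishes near $\xi$ for every $\eta\in H_T(\cM)$ of degree at most $\dim M$. We first show that such a class vanishes on the part of the fibre with the largest stabilizer allowed by \eqref{eq:hxi}.

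\begin{lemma}\label{lem:regular}
If $\alpha$ is null at $\xi\in O$, then $\alpha$ vanishes on
$C_\xi=\{x\in\Psi^{-1}(\xi)\mid\ft_x=\fh_\xi\}$.
\end{lemma}
\begin{proof}
Put $\fh=\fh_\xi$ and $C=C_\xi$, and suppose that $\alpha|_C\ne0$. Then $C\neq\emptyset$, so $\fh$ is the Lie algebra of a subtorus $T_1$. Write $T=T_1\times T_2$. Let $Y$ be the cross-section at $\xi$, and let $\iota:F=Y^\fh\to Y$ be the inclusion.

By \eqref{eq:hxi}, no root of $K$ vanishes on $\fh$. Hence $\mu(F)\subset\fk^\fh=\ft$. So $F\subset X$, and $(F,\omega,\phi)$ is a symplectic Hamiltonian $T$-manifold. Again by \eqref{eq:hxi}, $C=F\cap\phi^{-1}(\xi)$. The $\fh$-component of $\phi$ is locally constant on $F$, and $T_2$ acts locally freely on $C$. After shrinking $Y$, the map $\phi$ is therefore a proper submersion from $F$ to a ball $D$ about $\xi$ in $\Delta_\xi$. We identify $F$ equivariantly with $C\times D$, so that $\phi$ is the projection. The quotient $C/T$ is a compact symplectic orbifold, and
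\[
H_T(F)=H_T(C)=H(C/T)\otimes\Pol(\fh).
\]
Here $\Pol(\fh)$ is embedded in $\Pol(\ft)$ as the algebra generated by $\ft_2^\perp$. This subspace is a complement to the direction $\fh^\perp$ of $\Delta_\xi$.

The form $e=\iota^*\tau_Y$ is, up to sign, a product of roots of $K$. By Lemma \ref{lem:top}(b), $e\alpha|_C\neq0$. Choose a component $C_0$ of $C$ on which this class is non-zero, and consider its non-zero part of lowest degree in $H(C_0/T)$. Poincar\'e duality gives a homogeneous $b\in H(C_0/T)$ with
\[
e\,\alpha\,b=[\sigma]\otimes q,\qquad0\neq q\in\Pol(\fh),
\]
where $\sigma$ is a volume form on $C_0/T$. Extend $b$ by zero to a class on $F$. Then $\iota_*b$ has degree at most $\dim Y\le\dim M$. By Proposition \ref{prop:surj}, some $\eta\in H_T(\cM)$ of the same degree agrees with $\iota_*b$ on $\Psi^{-1}(\xi)$. Put $n=\dim D$. By \eqref{eq:cross}, (D1) and (D2), near $\xi$ we have
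\[
\fm^{\alpha\eta}=\DHm(F,e\alpha b)=q(\partial)\,\phi_*\big(\sigma\wedge\omega^n/n!\big),
\]
where the push-forward is from $C_0\times D$.

The form $\sigma$ is horizontal. So contracting $\sigma\wedge\omega^n/n!$ with a basis of $\ft_2$ gives $\pm\sigma\wedge d\phi_1\cdots d\phi_n$, where the $\phi_i$ are the corresponding components of $\phi$. This form is nowhere zero. Hence $\sigma\wedge\omega^n$ is a volume form on the connected manifold $C_0\times D$, and its push-forward is a non-zero measure on $D$. The non-zero operator $q(\partial)$ differentiates only in directions complementary to $D$, so it does not kill this measure near $\xi$. This contradicts the assumption that $\alpha$ is null at $\xi$.
\end{proof}

To reach the whole fibre we use a generic auxiliary centre, as in \cite{Paradan,L}.

\begin{proposition}\label{prop:central}
If $\alpha$ is null at $\xi_0$, then $\alpha|_{\Psi^{-1}(\xi_0)}=0$.
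\end{proposition}
\begin{proof}
Fix a ball $O\ni\xi_0$, and let $(Y,K,\mu)$ be the cross-section at $\xi_0$, over the ball of radius $3\rho$ in $\fk$. Take $\rho$ so small that the ball of radius $3\rho$ about $\xi_0$ in $\ft$ lies in $O$ and meets only those members of $\cW_O$ that contain $\xi_0$. By Proposition \ref{prop:isspline} and Lemma \ref{lem:spline}(b), $\alpha$ is null at every point of this ball.

Choose $\delta\in\ft$ with $|\delta-\xi_0|<\rho$ such that
\begin{equation}\label{eq:generic}
\pr_\Delta\delta\notin\Delta'\quad\text{whenever }\Delta'\subsetneq\Delta\text{ are in }\cW_O .
\end{equation}
This excludes only finitely many proper affine subspaces. The case $\Delta=\ft$ shows that $\delta_0=\delta-\xi_0$ is regular in $\fk$. Consider the function $f=|\mu-\delta_0|^2$ on $Y$. The set $\{f\le4\rho^2\}$ is compact, and $\Psi^{-1}(\xi_0)\subset\{f\le\rho^2\}$.

A point $x$ is critical for $f$ if and only if $\mu(x)-\delta_0$ fixes $x$. In that case $[\mu(x),\delta_0]=0$ by equivariance, so $\mu(x)\in\ft$ and $x\in X$. Put $\xi=\Psi(x)=\xi_0+\mu(x)$. Then $\xi-\delta\in\ft_x$, which says that $\xi=\pr_\Delta\delta$ for $\Delta=\xi+\ft_x^\perp\in\cW_O$. By \eqref{eq:generic}, $\Delta_\xi=\Delta$, and so $x\in C_\xi$. Thus the critical set of $f$ lies in a finite disjoint union of compact sets $C_\xi$, with $|\xi-\xi_0|<3\rho$. By Lemma \ref{lem:regular}, $\alpha$ vanishes on it.

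Let $S$ be the product of $Y$ with the coadjoint orbit $K\cdot(-\delta_0)\cong K/T$. Then $S\cong K\times_TY$, so $H_K(S)=H_T(Y)$, and the norm-square of the moment map of $S$ is induced by $f$. By (M1), $\alpha$ vanishes on $\{f\le\rho^2\}$.
\end{proof}

\subsection{The duality theorem.}
Formula \eqref{eq:closed} reduces the general case to the central one.

\begin{theorem}\label{thm:dual}
For $\gamma,\beta\in\ft$ and $\alpha\in H_T(\cM)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\alpha|_{Z_\beta}=0$ in $H_T(Z_\beta)$.
\item[(b)] $\fm_\beta^{\alpha\eta}=0$ for all $\eta\in H_T(\cM)$.
\item[(c)] $\fm_\beta^{\alpha\eta}=0$ for all $\eta\in H_G(\cM)$ of degree at most $\dim M$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thm:main}(c) shows that (a) implies (b), and (b) clearly implies (c). Assume (c). We have $\fm^{q\kappa}_\beta=q(\partial)\fm^\kappa_\beta$ for $q\in\Pol(\ft)$. So by \eqref{eq:LH}, $\fm_\beta^{\alpha\eta}=0$ for all $\eta\in H_T(\cM)$ of degree at most $\dim M$. With $p=p_{\bb}$, Theorem \ref{thm:main}(b) gives
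\[
c_\beta\fm^{p\alpha\eta}=p(\partial)\fm^{\alpha\eta}_\beta=0 .
\]
Thus $p\alpha$ is null at $\beta$. By Proposition \ref{prop:central} it vanishes on $\Psi^{-1}(\beta)$, and hence on $Z_\beta$. The subtorus generated by $\bb$ acts trivially on $Z_\beta$, and no factor of $p$ is orthogonal to $\bb$. Lemma \ref{lem:top}(b) gives (a).
\end{proof}

\begin{corollary}\label{cor:dual}
\begin{enumerate}
\item[(a)] A point $\beta$ lies in $\cB_\gamma$ if and only if $\fm^\eta_\beta\neq0$ for some $\eta\in H_G(\cM)$.
\item[(b)] Whether or not $0$ is a regular value, $H_G(\Psi^{-1}(0))$ is the quotient of $H_G(\cM)$ by the ideal of classes $\alpha$ such that $\fm^{\alpha\eta}$ vanishes near $0$ for all $\eta\in H_G(\cM)$.
\item[(c)] If $\alpha\in H_G(\cM)$ and $\fm^{\alpha\eta}=0$ for all $\eta\in H_G(\cM)$, then $\alpha=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), take $\alpha=1$. For (b), take $\beta=\gamma=0$ and use (M2) and \eqref{eq:LH}. In (c), all terms for the centre $0$ vanish, so $\alpha|_{Z_\beta}=0$ for all $\beta$. The critical set of $\|\Psi\|^2$ is a disjoint union of sets $G\times_{G_\beta}Z_\beta$ (see \cite[Section 3.1]{L}), and $H_{G_\beta}(Z_\beta)\subset H_T(Z_\beta)$. So $\alpha$ vanishes on the critical set, and hence is zero.
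\end{proof}

\subsection{Witten's integral.}
Let $G$ be semisimple, let $\gamma=0$, and let $\varpi$ be the product of the positive roots. For $\alpha\in H_G(\cM)$ and $\epsilon>0$ put
\[
f_\epsilon(\xi)=\varpi(\xi)e^{-|\xi|^2/2\epsilon},\qquad
I^\alpha(\epsilon)=\pair{\fm^\alpha}{f_\epsilon},\qquad
I_0^\alpha(\epsilon)=\pair{\fm^\alpha_0}{f_\epsilon}.
\]
For a compact Hamiltonian $G$-space, the corresponding pairing is Witten's integral, up to a constant and a power of $\epsilon$. By Theorem \ref{thm:conv}, $I^\alpha$ is defined and is the absolutely convergent sum of its local terms. By homogeneity, $I_0^\alpha$ is a Laurent polynomial in $\sqrt\epsilon$.

\begin{theorem}\label{thm:witten}
\begin{enumerate}
\item[(a)] For each fixed $\epsilon>0$, the form $(\alpha,\eta)\mapsto I_0^{\alpha\eta}(\epsilon)$ descends to a non-degenerate bilinear form on $H_G(\Psi^{-1}(0))$.
\item[(b)] Suppose that $\cB_0$ has a non-zero element, and let $r$ be the least norm of one. For each $\alpha$ there is $m$ such that
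\[
I^\alpha(\epsilon)-I_0^\alpha(\epsilon)=O\big(\epsilon^{-m}e^{-r^2/2\epsilon}\big)\qquad(\epsilon\to0).
\]
For each $r'>r$ there is $\alpha$ for which the left side is not $O(e^{-r'^2/2\epsilon})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Multiplying a class by a homogeneous $q\in\Pol(\ft)^W$ has the effect of replacing $f_\epsilon$ by $q(-\partial)f_\epsilon$. We have
\begin{equation}\label{eq:hermite}
\epsilon^{\deg q}q(-\partial)f_\epsilon=(q\varpi+h_\epsilon)e^{-|\xi|^2/2\epsilon},
\end{equation}
where $h_\epsilon$ is an anti-symmetric polynomial of lower degree than $q\varpi$, with coefficients polynomial in $\epsilon$. Every anti-symmetric polynomial is $\varpi$ times an invariant one. Also, $\fm^\alpha$ is anti-symmetric, and hence so is $\fm^\alpha_0=c_0\fm^\alpha$.

(a) The form descends by Theorem \ref{thm:main}(c) and (M2). Suppose that $I_0^{\alpha\eta}(\epsilon)=0$ for all $\eta$. By \eqref{eq:hermite} and induction on the degree, $\fm_0^{\alpha\eta}$ kills $he^{-|\xi|^2/2\epsilon}$ for every anti-symmetric polynomial $h$, and so for every polynomial $h$. These functions are dense in the Schwartz space. Hence $\fm_0^{\alpha\eta}=0$ for all $\eta$, and Corollary \ref{cor:dual}(b) applies.

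(b) The distribution $w=\fm^\alpha-\fm_0^\alpha$ is tempered and vanishes for $|\xi|<r$. Multiply $f_\epsilon$ by a cut-off that passes from $0$ to $1$ on $r-\epsilon\le|\xi|\le r-\epsilon/2$. Each Schwartz seminorm of the product is $O(\epsilon^{-m}e^{-r^2/2\epsilon})$ for some $m$, which proves the estimate.

Now put $c=r'^2/2$, and suppose that $I^\alpha-I_0^\alpha=O(e^{-c/\epsilon})$ for all $\alpha$. The same induction shows that $\pair{w}{he^{-s|\xi|^2/2}}=O(e^{-cs})$ as $s\to+\infty$, for every polynomial $h$. This pairing is the Laplace transform $\ell(s)$ of the push-forward of $hw$ by $|\xi|^2/2$. The function $e^{cs}\ell(s)$ has exponential type on $\operatorname{Re}s\ge1$, and is polynomially bounded on the boundary line and on the real axis. By the Phragm\'en--Lindel\"of theorem in the two quadrants, it is polynomially bounded on the half-plane. By the Paley--Wiener--Schwartz theorem \cite[Section 7.4]{Hor}, the push-forward is supported in $[c,\infty)$.

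So for $\chi\in C_c^\infty(-\infty,c)$, the compactly supported distribution $\chi(|\xi|^2/2)\,w$ kills all polynomials, and is therefore zero. Thus $w=0$ for $|\xi|<r'$. By uniqueness in Theorem \ref{thm:spline}, $\fm^\alpha_\beta=0$ for $|\beta|=r$ and all $\alpha$. This contradicts Corollary \ref{cor:dual}(a).
\end{proof}

\section{Examples}

\subsection{Flat $SU(2)$-connections.}
Let $G=SU(2)$, and let $M=G^{2h}$, $h\ge2$, with moment map the product of commutators \cite{AMM}. The level $\Psi^{-1}(0)$ is the singular space $\operatorname{Hom}(\pi_1\Sigma,G)$, where $\Sigma$ is a closed surface of genus $h$. Identify $\ft$ with $\R$ so that $\Lambda=2\Z$. Then $\cB_0=2\Z$, and $Z_\beta=T^{2h}$ for $\beta\ne0$ in $\cB_0$.

Put $n=2h-1$. By Witten's volume formula (see \cite{Mein}), $\fm^1$ is a constant multiple of the 2-periodic function equal to the Bernoulli polynomial $B_n(\xi/2)$ on $(0,2)$. We omit the constant and write $t=(\xi-\beta)/2$. Since $B_n(t+1)-B_n(t)=nt^{n-1}$, formula \eqref{eq:closed} gives
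\[
\fm^1_0=B_n(t)+nt^{n-1}\mathbf 1_{t<0},\qquad
\fm^1_\beta=\begin{cases}-nt^{n-1}\mathbf 1_{t>0},&\beta>0,\\ \phantom{-}nt^{n-1}\mathbf 1_{t<0},&\beta<0.\end{cases}
\]
The central term is conical but not polynomial. By Corollary \ref{cor:dual}(b), its twisted versions determine all the relations in the ring $H_G(\operatorname{Hom}(\pi_1\Sigma,G))$. The corollary gives the same conclusion for every simply connected $G$.

\subsection{Two circle actions.}\label{sec:circle}
Let $G=\R/\Z$. If $M$ is a point, then $\cP$ has the homotopy type of $\Z$. A class $\alpha\in H^0_T(\cM)$ is an arbitrary function on $\Z$, and $\fm^\alpha=\sum_n\alpha(n)\delta_n$. So the last statement of Theorem \ref{thm:conv} fails without semisimplicity.

Next let $\Sigma=\R^2/\Z^2$, with area form $\omega_\Sigma$. Let $M$ be the quotient of the symplectic manifold $\Sigma\times T^*G$ by the translation that acts as $-1$ on $\Sigma$ and adds $1$ to the cotangent coordinate. It is a q-Hamiltonian $G$-space, with moment map the cotangent coordinate modulo $\Z$. Here $H_G(\cM)=H_G(Z_0)=H(\Sigma)$, and $\fm^\alpha$ is a constant proportional to $\int_\Sigma\alpha e^{\omega_\Sigma}$. The image of $H_G(M)$ in $H(\Sigma)$ is invariant under $-1$, so it consists of even classes. A non-zero $\alpha\in H^1(\Sigma)$ therefore has $\fm^{\alpha\eta}=0$ for all $\eta\in H_G(M)$. Thus $H_G(\cM)$ cannot be replaced by $H_G(M)$ in Theorem \ref{thm:dual}.

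\appendix
\section{Surjectivity at an arbitrary level}
We prove Proposition \ref{prop:surj} by the shifting trick. Let $g=\exp\xi$, and let $K$ be the identity component of its centralizer. The space $G/K$ is a finite equivariant covering of the conjugacy class of $g^{-1}$, so it is a q-Hamiltonian $G$-space. Its fusion product with $M$ \cite{AMM} is the compact q-Hamiltonian space $M\times G/K$, with moment map $(m,hK)\mapsto\Phi(m)hg^{-1}h^{-1}$. The associated path space is $G\times_K\cP_g$, where
\[
\cP_g=\{(m,z)\mid z(0)=1,\ z(1)=\Phi(m)g^{-1}\}.
\]
The zero level of the corresponding loop group space is $G\times_K\Phi^{-1}(g)$, embedded by constant paths. By (M2), the restriction $H_K(\cP_g)\to H_K(\Phi^{-1}(g))$ is onto. By \eqref{eq:LH}, the same is true with $T$ in place of $K$. Finally, $z(s)\mapsto z(s)\exp(-s\xi)$ is a $T$-equivariant homeomorphism $\cP\to\cP_g$, and it carries $\Psi^{-1}(\xi)$ onto the constant paths. \qed

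\end{document}
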